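\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[A short proof for the graph scalar curvature equation]
{A short proof of the Robin and Neumann theorems for the graph scalar
curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu recently solved the Robin and Neumann problems for graphs of
constant scalar curvature over uniformly convex domains in
$\mathbb R^3$, under a sharp bound on the volume. We give a short proof
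of these theorems. All a priori estimates through second order are
proved directly, and no interior or global curvature estimate is
quoted. The key point is that the logarithm of the trace of the second
fundamental form on a two-plane is a subsolution, up to controlled
errors. The second-derivative bound is uniform in the Robin parameter
and requires only a $C^3$ boundary.
\end{abstract}

\maketitle

\section{Introduction}

Consider the graph $X(x)=(x,u(x))$ over a bounded domain
$\Omega\subset\mathbb R^3$. Its upward normal, metric, and second
fundamental form are
\[
 N=\frac{(-Du,1)}W,\qquad g_{ij}=\delta_{ij}+u_iu_j,\qquad
 h_{ij}=\frac{u_{ij}}W,\qquad\text{where }W=\sqrt{1+|Du|^2}.
\]
Write $\kappa=(\kappa_1,\kappa_2,\kappa_3)$ for the principal
curvatures and $\nu$ for the outer unit normal of $\partial\Omega$. The
function $u$ is \emph{admissible} if $\sigma_1(\kappa)>0$ and
$\sigma_2(\kappa)>0$. The Robin problem with parameter $0<a\leq1$ is
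\begin{equation}\label{eq:robin}
 \begin{cases}
  \sigma_2(\kappa)=1&\text{in }\Omega,\\
  u_\nu=-au&\text{on }\partial\Omega.
 \end{cases}
\end{equation}
The purpose of this paper is to give a simpler proof of the following
three theorems of Qiu \cite{QiuRobin}.

\begin{theorem}[The Robin problem]\label{thm:robin}
Suppose that $\Omega\subset\mathbb R^3$ is bounded and uniformly convex,
that $\partial\Omega\in C^{5,\alpha}$ with $0<\alpha<1$, and that
\begin{equation}\label{eq:volume}
 |\Omega|<4\pi\sqrt3.
\end{equation}
For each $a\in(0,1]$, exactly one admissible
$u\in C^{4,\alpha}(\overline\Omega)$ solves \eqref{eq:robin}.
\end{theorem}

\begin{theorem}[The classical Neumann problem]\label{thm:neumann}
For $\Omega$ as in Theorem~\ref{thm:robin}, there is exactly one
constant $\lambda$ for which
\begin{equation}\label{eq:neumann}
 \begin{cases}
  \sigma_2(\kappa)=1&\text{in }\Omega,\\
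  u_\nu=\lambda&\text{on }\partial\Omega
 \end{cases}
\end{equation}
has an admissible solution $u\in C^{4,\alpha}(\overline\Omega)$. This
constant is positive, and any two such solutions differ by a constant.
\end{theorem}

\begin{theorem}[Second-derivative estimate]\label{thm:C2}
Suppose that $\Omega\subset\mathbb R^3$ is bounded and uniformly convex,
that $\partial\Omega\in C^3$, and that \eqref{eq:volume} holds. If
$0<a\leq1$ and $u\in C^4(\overline\Omega)$ is an admissible solution of
\eqref{eq:robin}, then
\[
 \max_{\overline\Omega}|D^2u|\leq C.
\]
Here $C$ is determined by $4\pi\sqrt3-|\Omega|$, the $C^3$ geometry of
$\Omega$, and its convexity constant. It does not depend on $a$.
\end{theorem}

\begin{remark}
In \cite{QiuRobin}, Theorem~\ref{thm:C2} is stated for $C^5$ boundaries.
That paper also shows that \eqref{eq:volume} is sharp and derives
geometric inequalities from Theorem~\ref{thm:neumann}. We do not repeat
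those arguments.
\end{remark}

The Neumann problem was solved for Monge--Amp\`ere type equations by
Lions, Trudinger, and Urbas \cite{LTU}, and for Hessian equations by Ma
and Qiu \cite{MaQiu}. Urbas \cite{Urbas} treated oblique problems for
curvature equations in the plane. For the scalar curvature equation,
global curvature estimates are due to Guan, Ren, and Wang \cite{GRW}.
The interior estimate in dimension three was proved by Qiu
\cite{QiuInterior}, who adapted the integral method of Warren and Yuan
\cite{WY}, and it was recently extended to all dimensions by Qiu and Yan
\cite{QiuYan}.

The only earlier proof of Theorems~\ref{thm:robin}--\ref{thm:C2} known
to us is that of \cite{QiuRobin}. It applies the maximum principle to a
tangential trace of the Hessian in a collar of $\partial\Omega$. The
interior estimate of \cite{QiuInterior} is needed on the inner edge of
the collar, and the estimate of \cite{GRW} is needed to control the
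error terms. On $\partial\Omega$ the normal derivative of the trace must
have a favorable sign, which is obtained by homogenizing the boundary
condition and proving boundary semiconvexity.

Two observations make all of these steps unnecessary. First, $u_\nu$ has
a positive lower bound that is independent of $a$. The weight $e^{-Ku}$,
with $K$ large, therefore dominates any normal derivative that is merely
bounded. Second, such a weight can be used because the tangential trace
$\tau$ of $h$ satisfies a differential inequality for $\log\tau$, and
not only for $\tau$. This follows from a sum-of-squares computation,
Lemma~\ref{lem:concavity}, which is special to dimension three. With
$H=\sigma_1(\kappa)$, the proof then compares two functions. An interior
maximum of $\log(WH)-Ku$ gives the curvature bound at once. A boundary
maximum with large curvature is ruled out by passing to $\log\tau-Ku$ in
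a collar.

Several ingredients are borrowed. From \cite{QiuRobin} we take the ABP
height bound (compare Cabr\'e \cite{Cabre}), the boundary correction in
the gradient estimate, the use of a tangential trace, the collar
coercivity inequality with its quadratic barrier, and the scheme of the
existence proof. The exponential barriers for $u_{\nu\nu}$ come from Qiu
and Zhang \cite{QiuZhang} by way of \cite{QiuRobin}. We prove each of
these in full. The gradient, coercivity, and double-normal estimates
become much shorter because we work throughout with one intrinsic
operator. Weights built from $u$ are familiar from Pogorelov-type
estimates \cite{ChouWang,SUW}, and related weights are used for Neumann
problems in \cite{JTX}. Jacobi inequalities for $\log H$ are known
\cite{QiuInterior}; the one we need follows from
Lemma~\ref{lem:concavity}.

Section~\ref{sec:prelim} gives the height and gradient bounds.
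Section~\ref{sec:normal} estimates the double-normal derivative,
Section~\ref{sec:trace} studies the tangential trace, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:C2}. The two existence
theorems are deduced in Section~\ref{sec:existence}.

\section{Preliminaries and first-order estimates}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:proof}, $\Omega$ and $u$ are as in
Theorem~\ref{thm:C2}. The positive constants $c,C$, and those implied by
$O(\cdot)$, depend only on the data listed there.

\subsection{Geometric conventions and basic identities}

We write $D$ for the Euclidean derivative in $\mathbb R^3$ and $\nabla$
for the covariant derivative of the graph. Unless Euclidean coordinates
are specified, components refer to a $g$-orthonormal frame
$e_1,e_2,e_3$, and repeated Latin indices are summed. The tensor
$h_{ijk}=\nabla_kh_{ij}$ is fully symmetric by the Codazzi equations.
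Put
\[
 H=\tr h,\qquad T=Hg-h,\qquad S=T_{ij}h_{ik}h_{kj},
\]
\[
 \Delta_Tf=T_{ij}\nabla_i\nabla_jf,\qquad
 |\xi|_T^2=T_{ij}\xi_i\xi_j .
\]
The eigenvalues of $T$ are $t_i=H-\kappa_i$.

\begin{lemma}\label{lem:algebra}
We have $H\geq\sqrt3$, $|h|<H$, $0<T<2Hg$, and
\begin{equation}\label{eq:algebra}
 \cof T=I+h^2,\qquad S\geq\tfrac23H,\qquad
 t_i(1+\kappa_i^2)\geq\tfrac13S\quad\text{for each }i.
\end{equation}
\end{lemma}

\begin{proof}
The first three claims follow from $H^2-2=|h|^2\geq H^2/3$. For distinct
$i,j,k$,
\[
 t_jt_k=(\kappa_i+\kappa_k)(\kappa_i+\kappa_j)=\kappa_i^2+1 .
\]
This gives $\cof T$. It also shows that the three numbers
$t_i(1+\kappa_i^2)$ all equal $\det T$, and their sum is $2H+S$.
Finally, $S=H-3\sigma_3$, and Newton's inequality
$3\sigma_1\sigma_3\leq\sigma_2^2$ gives $3\sigma_3\leq1/H\leq H/3$.
\end{proof}

The equation and its derivative read $T_{ij}h_{ij}=2$ and
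$T_{ij}h_{ijk}=0$. Since $\nabla_i\nabla_jX=h_{ij}N$ and
$\nabla_iN=-h_{ij}e_j$, we have, componentwise in $\mathbb R^4$,
\begin{equation}\label{eq:XN}
 \Delta_TX=2N,\qquad \Delta_TN=-SN,\qquad
 |\nabla X|_T^2=2H,\qquad |\nabla N|_T^2=S.
\end{equation}
The last components of $X$ and $N$ are $u$ and $1/W$, so
\begin{equation}\label{eq:uW}
 \Delta_Tu=\frac2W,\qquad \Delta_TW\geq WS,\qquad
 \Delta_T\log W\geq S.
\end{equation}
Differentiating the equation twice and commuting derivatives gives the
standard Simons-type identity
\begin{equation}\label{eq:simons}
 T_{ij}\nabla_i\nabla_jh_{kl}=Q_{kl}+2h_{kp}h_{pl}-Sh_{kl},
 \qquad Q_{kl}=h_{ijk}h_{ijl}-\nabla_kH\,\nabla_lH .
\end{equation}

Call a function \emph{controlled} if it has the form
$f=\phi(x,au,N)$, where the first and second derivatives of $\phi$ are
bounded by $C$ at the points concerned. As $a\leq1$ and $S\geq2H/3>1$,
the chain rule and \eqref{eq:XN} give
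\begin{equation}\label{eq:controlled}
 |\nabla f|_T\leq C\sqrt S,\qquad |\Delta_Tf|\leq CS
 \qquad\text{for controlled }f.
\end{equation}

Let $d$ be the distance to $\partial\Omega$. Fix
$\rho\in C^3(\overline\Omega)$ that is negative in $\Omega$ and equals
$-d+d^2$ near $\partial\Omega$. On the boundary $D\rho=\nu$, and
$D^2\rho>0$ by uniform convexity. Hence, for a fixed $\delta_0>0$,
\begin{equation}\label{eq:collar}
 |D\rho|\geq\tfrac12,\qquad D^2\rho\geq cI
 \qquad\text{in }U=\{x\in\overline\Omega:\rho(x)\geq-\delta_0\}.
\end{equation}
The boundary condition says that $G=Du\cdot D\rho+au$ vanishes on
$\partial\Omega$. Its gradient is
\begin{equation}\label{eq:DG}
 DG=D^2u\,D\rho+D^2\rho\,Du+aDu .
\end{equation}

\subsection{The height estimate}

\begin{lemma}\label{lem:height}
There is $\varepsilon>0$, depending only on the data, such that
$2\varepsilon\leq-au\leq C$ in $\overline\Omega$. In particular,
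\begin{equation}\label{eq:positive}
 u_\nu\geq2\varepsilon\qquad\text{on }\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varepsilon$ with $6\varepsilon\max|D^2\rho|<\sqrt3$. At an
interior maximum of $u-2\varepsilon\rho$ we would have
$D^2u\leq2\varepsilon D^2\rho$, and hence $H<\sqrt3$. So the maximum is
attained at some $x_1\in\partial\Omega$, and there
$u_\nu\geq2\varepsilon$. Since $u\leq u(x_1)+2\varepsilon\rho\leq u(x_1)$,
we get $-au\geq-au(x_1)=u_\nu(x_1)\geq2\varepsilon$.

For the upper bound we follow \cite{QiuRobin}. Let $m=-\min u$ and
$r=am/(1+\diam\Omega)$. Given $|p|<r$, let $y$ minimize $u-p\cdot x$ on
$\overline\Omega$. Then $u(y)\leq-m+|p|\diam\Omega$. If $y$ were a
boundary point, we would have
\[
 |p|\geq u_\nu(y)=-au(y)\geq am-|p|\diam\Omega,
\]
contradicting $|p|<r$. Thus $y\in\Omega$, $Du(y)=p$, and $D^2u(y)\geq0$.
The image of $\{D^2u\geq0\}$ under the map $Du/W$ therefore contains the
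ball of radius $r/\sqrt{1+r^2}$. On this set the Jacobian of the map is
$\sigma_3(\kappa)\in[0,3^{-3/2}]$, by Maclaurin's inequality. The area
formula gives
\[
 \Bigl(\frac r{\sqrt{1+r^2}}\Bigr)^3\leq\frac{|\Omega|}{4\pi\sqrt3}<1,
\]
which bounds $r$, and hence $am$.
\end{proof}

\subsection{The global gradient estimate}

\begin{proposition}\label{prop:gradient}
We have $|Du|\leq C$ in $\overline\Omega$.
\end{proposition}

\begin{proof}
Let $\Psi=W+auG/W$. Writing $N=(N',N_4)$, we have
$G/W=auN_4-N'\cdot D\rho$. So $auG/W$ is bounded and controlled, by
Lemma~\ref{lem:height}. Hence $\Delta_T\Psi\geq(W-C)S$, and $W\leq C$ at
any interior maximum of $\Psi$.

On $\partial\Omega$ we have $G=0$ and $DG=G_\nu\nu$, so
$auG_\nu=-u_\nu G_\nu=-Du\cdot DG$. By \eqref{eq:DG},
\[
 W\Psi_\nu=D^2u(Du,\nu)-Du\cdot DG=-D^2\rho(Du,Du)-a|Du|^2<0 .
\]
The maximum of $\Psi$ is therefore interior, and $W\leq C$ everywhere.
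\end{proof}

It follows that $g$ is uniformly equivalent to the Euclidean metric,
that $\osc u\leq C$, and that $|D^2u|\leq CH$. Since $Du=-N'/N_4$ and
$N_4\geq c$, the function $G$ is bounded and controlled.

\section{The double-normal estimate}\label{sec:normal}

\subsection{Collar coercivity}

\begin{lemma}\label{lem:coercive}
In $U$,
\begin{equation}\label{eq:coercive}
 |\nabla G|_T^2+|\nabla\rho|_T^2\geq cS,
 \qquad \Delta_T\rho\geq cH-C .
\end{equation}
\end{lemma}

\begin{proof}
Use a principal frame, and let $V=dX(D\rho)$ be the lift of $D\rho$ to
the graph. Both $V$ and $\nabla\rho$ are bounded, and
$\sum_iV_i\nabla_i\rho=|D\rho|^2\geq1/4$. Hence some index $i$ has
$|V_i|\geq c$ and $|\nabla_i\rho|\geq c$. For this index, \eqref{eq:DG}
gives $\nabla_iG=W\kappa_iV_i+O(1)$, so
\[
 1+\kappa_i^2\leq C\bigl\{(\nabla_iG)^2+(\nabla_i\rho)^2\bigr\}.
\]
Multiplying by $t_i$ and using \eqref{eq:algebra} proves the first
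inequality.

Let $e_i'$ be the projection of $e_i$ to $\mathbb R^3$, so that
$|e_i'|\geq1/W$. Then
$\Delta_T\rho=\sum_it_iD^2\rho(e_i',e_i')+2N'\cdot D\rho$. The second
inequality follows from \eqref{eq:collar} and $\sum_it_i=2H$.
\end{proof}

\subsection{Exponential barriers}

\begin{proposition}\label{prop:normal}
We have $|G|\leq C|\rho|$ in $\overline\Omega$. On $\partial\Omega$,
$|DG|+|D^2u\,\nu|\leq C$.
\end{proposition}

\begin{proof}
Wherever $|\nabla G|_T\geq|\nabla\rho|_T$ in $U$, \eqref{eq:coercive} and
\eqref{eq:controlled} give
\begin{equation}\label{eq:exp}
 \Delta_Te^{\pm\Lambda G}\geq\Lambda e^{\pm\Lambda G}(c\Lambda-C)S>0
\end{equation}
for a sufficiently large $\Lambda$, which we now fix.

Suppose that $P=e^{\pm\Lambda G}-1+B\rho$ has a positive maximum at $y$.
Since $P=0$ on $\partial\Omega$, the point $y$ is interior. From
$P(y)>0$ we get $|\rho(y)|\leq C/B$, so $y\in U$ if $B$ is large. From
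$\nabla P(y)=0$ we get $\nabla G=s\nabla\rho$ with $|s|\geq cB$. Thus
\eqref{eq:exp} holds at $y$ for large $B$. Moreover,
$cB\leq|\nabla G|\leq CH$ at $y$, so $\Delta_T\rho(y)\geq0$ for large
$B$, by \eqref{eq:coercive}. Then $\Delta_TP(y)>0$, which is impossible.

Hence $P\leq0$ for both signs, and
$\Lambda|G|\leq e^{\Lambda|G|}-1\leq B|\rho|$. This bounds $DG$ on
$\partial\Omega$, and \eqref{eq:DG} then bounds $D^2u\,\nu$.
\end{proof}

\section{Tangential trace estimates}\label{sec:trace}

In $U$ we have $|\nabla\rho|\geq c$. Define
\[
 \mu=\frac{\nabla\rho}{|\nabla\rho|},\qquad
 \tau=T(\mu,\mu)=H-h(\mu,\mu).
\]
Thus $\tau$ is the trace of $h$ along the level surfaces of $\rho$, and
$0<\tau<2H$. As a vector in $\mathbb R^4$, $\nabla\rho$ equals
$(D\rho,0)-(N'\cdot D\rho)N$, so the four components of $\mu$ are
controlled. The covariant derivative $\nabla_i\mu$ is the tangential
part of the componentwise one. Likewise, $T_{ij}\nabla_i\nabla_j\mu$ is
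the tangential part of the componentwise $\Delta_T\mu$, plus $hTh\mu$.
Since $hTh\geq0$ has trace $S$, \eqref{eq:controlled} gives
\begin{equation}\label{eq:mu}
 |\nabla\mu|_T\leq C\sqrt S,\qquad
 |T_{ij}\nabla_i\nabla_j\mu|\leq CS\qquad\text{in }U.
\end{equation}

\subsection{Boundary reduction}

\begin{lemma}\label{lem:boundary}
On $\partial\Omega$ we have $|\tau_\nu|\leq CH$. There is also a constant
$H_0$, depending only on the data, such that $\tau\geq cH$ at every
boundary point where $H\geq H_0$.
\end{lemma}

\begin{proof}
In Euclidean coordinates, $\tau=A^{ij}u_{ij}$ with
$A^{ij}=(g^{ij}-\mu^i\mu^j)/W$. These coefficients are functions of
$(x,Du)$ with bounded derivatives, so Proposition~\ref{prop:normal} gives
$|(A^{ij})_\nu|\leq C$ on $\partial\Omega$. Also $A^{ij}\nu_j=0$ there.
It therefore suffices to show that $u_{\xi\xi\nu}=O(H)$ for unit vectors
$\xi$ tangent to $\partial\Omega$. Both $G$ and $\rho$ vanish on
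$\partial\Omega$, so $G_{\xi\xi}=G_\nu\rho_{\xi\xi}=O(1)$. On the other
hand, differentiating \eqref{eq:DG} gives
$G_{\xi\xi}=u_{\xi\xi\nu}+O(H)$. This proves the first claim.

For the second, let $V=dX(\nu)$. Then $|hV|\leq C$ by
Proposition~\ref{prop:normal}, and
$\langle\mu,V\rangle=1/|\nabla\rho|\geq1$. Hence $T(\mu,V)\geq H-C$, while
the Cauchy--Schwarz inequality gives
$T(\mu,V)^2\leq\tau\,T(V,V)\leq C\tau H$.
\end{proof}

\subsection{A logarithmic concavity estimate}

The next lemma is pointwise and holds in every orthonormal frame.

\begin{lemma}\label{lem:concavity}
Put
\[
 \tau=h_{11}+h_{22}=T_{33},\qquad
 \ell_i=\frac{h_{11i}+h_{22i}}\tau,\qquad q=Q_{11}+Q_{22}.
\]
Then, with an absolute constant $C$,
\begin{align}
 \tau|\ell|_T^2&\leq q,\label{eq:key}\\
 T_{ij}h_{3\alpha i}h_{3\alpha j}&\leq C(H/\tau)^2Hq
 \qquad\text{for }\alpha=1,2.\label{eq:mixed}
\end{align}
\end{lemma}

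\begin{proof}
Set $E^i_{jk}=h_{jki}-\ell_ih_{jk}$, so that $E^i_{11}+E^i_{22}=0$. The
bilinear form $[A,B]=A_{jk}B_{jk}-\tr A\tr B$ satisfies $[h,h]=-2$ and
$[h,\nabla_ih]=0$. Hence $Q_{ii}=2\ell_i^2+[E^i,E^i]$ for each $i$. Since
$\tr E^i=E^i_{33}$, it follows that
\begin{equation}\label{eq:squares}
 q=2\sum_{\alpha=1}^2\Bigl\{\ell_\alpha^2+(E^\alpha_{11})^2
   +(E^\alpha_{12})^2+(E^\alpha_{13})^2+(E^\alpha_{23})^2\Bigr\}.
\end{equation}
Next, the Gram determinant of two vectors $v,w$ with respect to $T$ is
$(\cof T)(v\times w,v\times w)$. By \eqref{eq:algebra},
\begin{equation}\label{eq:gram}
 |v|_T^2|w|_T^2=T(v,w)^2+|v\times w|^2+|h(v\times w)|^2 .
\end{equation}
Take $v=e_3$ and $w=\ell$, so that $v\times w=(-\ell_2,\ell_1,0)$. The
symmetry of $h_{ijk}$ gives
\begin{align*}
 T(e_3,\ell)&=\tau\ell_3-\ell_1h_{13}-\ell_2h_{23}=E^1_{13}+E^2_{23},\\
 \bigl(h(e_3\times\ell)\bigr)_k&=\ell_1h_{2k}-\ell_2h_{1k}
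   =E^2_{1k}-E^1_{2k}.
\end{align*}
Using $E^1_{22}=-E^1_{11}$, we can write \eqref{eq:gram} as
\begin{align*}
 \tau|\ell|_T^2={}&\ell_1^2+\ell_2^2+(E^1_{13}+E^2_{23})^2
   +(E^2_{11}-E^1_{12})^2\\
 &+(E^2_{12}+E^1_{11})^2+(E^2_{13}-E^1_{23})^2 .
\end{align*}
Each of the eight entries of $E$ in \eqref{eq:squares} occurs here
exactly once. So $(x\pm y)^2\leq2x^2+2y^2$ proves \eqref{eq:key}.

For \eqref{eq:mixed}, we claim that
$|E^i_{3\alpha}|\leq C(H/\tau)\sqrt q$ for all $i$. As $H/\tau>1/2$, this
follows from \eqref{eq:squares} when $i=1,2$. For $i=3$, write
\[
 E^3_{3\alpha}=E^\alpha_{33}+(\ell_\alpha h_{33}-\ell_3h_{3\alpha}).
\]
In the identity $T_{jk}E^\alpha_{jk}=-2\ell_\alpha$, the coefficient of
$E^\alpha_{33}$ is $\tau$, and all other terms are $O(H\sqrt q)$ by
\eqref{eq:squares}. This bounds $E^\alpha_{33}$ as claimed. The term in
parentheses is, up to sign, the third component of
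$h(e_\beta\times\ell)$, where $\{\alpha,\beta\}=\{1,2\}$. By
\eqref{eq:gram} and \eqref{eq:key}, its square is at most
$T_{\beta\beta}|\ell|_T^2\leq2Hq/\tau$. The claim follows. Now
\eqref{eq:mixed} results from
$h_{3\alpha i}=E^i_{3\alpha}+\ell_ih_{3\alpha}$, the bounds $T<2Hg$ and
$|h|<H$, and \eqref{eq:key}.
\end{proof}

\subsection{Differential inequalities for the traces}

\begin{proposition}\label{prop:log}
In $\Omega$,
\begin{equation}\label{eq:logH}
 \Delta_T\log(WH)\geq\tfrac23H .
\end{equation}
For each $\eta>0$, at the points of $U$ where $\tau\geq\eta H$,
\begin{equation}\label{eq:logtau}
 \Delta_T\log\tau\geq
 -C_\eta\bigl(S+\sqrt S\,|\nabla\log\tau|_T\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{eq:key} with each $e_k$ in turn as the third frame vector,
and call the resulting quantities $\tau_k,\ell^{(k)},q_k$. Then
$\sum\tau_k=2H$, $\sum q_k=2\tr Q$, and
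$\sum\tau_k\ell^{(k)}=2\nabla H$. Therefore
\[
 2|\nabla H|_T\leq\sum_k\sqrt{\tau_kq_k}\leq2\sqrt{H\tr Q}.
\]
The trace of \eqref{eq:simons} is $\Delta_TH=\tr Q+2|h|^2-SH$. Thus
$\Delta_T\log H\geq2|h|^2/H-S\geq\frac23H-S$, and \eqref{eq:logH} follows
from \eqref{eq:uW}.

For \eqref{eq:logtau}, take $e_3=\mu$ at the given point. Differentiating
$\tau=H-h(\mu,\mu)$ and using \eqref{eq:simons}, we find
\begin{align*}
 \nabla_i\tau&=\tau\ell_i-2h(\mu,\nabla_i\mu),\\
 \Delta_T\tau&\geq q-S\tau-4T_{ij}(\nabla_ih)(\mu,\nabla_j\mu)
  -2T_{ij}h(\nabla_i\mu,\nabla_j\mu)
  -2h(\mu,T_{ij}\nabla_i\nabla_j\mu).
\end{align*}
The last two terms are $O(HS)$ by \eqref{eq:mu}. Since
$\nabla_j\mu\perp e_3$, \eqref{eq:mixed} and \eqref{eq:mu} bound the term
containing $\nabla h$ by $C_\eta\sqrt{\tau qS}$. Put $s=\sqrt{q/\tau}$ and
$p=|\nabla\log\tau|_T$. By \eqref{eq:key} we have $|\ell|_T\leq s$, and so
\[
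 p\leq s+C_\eta\sqrt S,\qquad
 \Delta_T\log\tau\geq s^2-p^2-C_\eta s\sqrt S-C_\eta S .
\]
Write $s=p+z$, where $z\geq-C_\eta\sqrt S$. The last lower bound becomes
\[
 \bigl(z^2-C_\eta z\sqrt S\bigr)+2pz-C_\eta p\sqrt S-C_\eta S
 \geq-C_\eta'\bigl(S+p\sqrt S\bigr).\qedhere
\]
\end{proof}

\section{Proof of the second-derivative estimate}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:C2}]
We will choose constants $\omega$, $\delta$, and $K\geq1$, in this order
and in terms of the data only. The constants $c,C,C_1$ below are
independent of all three. Let
\[
 f=\log(WH)-Ku
\]
attain its maximum over $\overline\Omega$ at $x_0$. Since $W$ and
$\osc u$ are bounded and $|D^2u|\leq CH$, it is enough to bound $H(x_0)$.
If $x_0\in\Omega$, then \eqref{eq:logH} and \eqref{eq:uW} give
$0\geq\Delta_Tf\geq\frac23H-2K$, so $H(x_0)\leq3K$. It remains to exclude
the case where $x_0\in\partial\Omega$ and $H(x_0)\geq H_0$.

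With $\varepsilon$ from Lemma~\ref{lem:height}, define
\[
 b=\varepsilon\rho+\omega(\rho^2+G^2).
\]
Given $\omega$, Proposition~\ref{prop:normal} allows us to choose
$\delta\in(0,\delta_0]$ such that
\[
 \omega(|\rho|+|G|)\leq1,\qquad b\leq\tfrac12\varepsilon\rho\leq0
 \qquad\text{in }U_\delta=\{\rho\geq-\delta\}.
\]
By \eqref{eq:controlled} and \eqref{eq:coercive},
\begin{equation}\label{eq:b}
 |\nabla b|_T\leq C\sqrt S,\qquad \Delta_Tb\geq(c\omega-C)S
 \qquad\text{in }U_\delta .
\end{equation}
On $\partial\Omega$ we have $b=0$ and $b_\nu=\varepsilon$.

Let $y$ be a maximum point over $U_\delta$ of
\[
 \Phi=\log\tau-Ku+Kb .
\]
Lemma~\ref{lem:boundary} gives $\Phi(x_0)\geq f(x_0)-C_1$. Hence
$\Phi(y)\geq\Phi(x_0)\geq f(y)-C_1$, and since $W\geq1$,
\begin{equation}\label{eq:compare}
 \log\frac\tau H+Kb\geq-C_1\qquad\text{at }y.
\end{equation}
As $b\leq0$, we have $\tau\geq\eta H$ at $y$, with the fixed constant
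$\eta=e^{-C_1}$. There are three possible locations for $y$.

If $y$ is an interior point of $U_\delta$, then
$\nabla\log\tau=K\nabla(u-b)$ there. By \eqref{eq:XN} and \eqref{eq:b},
$|\nabla\log\tau|_T\leq CK\sqrt S$. Now \eqref{eq:logtau},
\eqref{eq:uW}, and \eqref{eq:b} give
\[
 0\geq\Delta_T\Phi\geq-CKS-2K+K(c\omega-C)S\geq K(c\omega-C)S .
\]
We fix $\omega$ so large that this is impossible for every $K\geq1$. This
also fixes $\delta$.

If $\rho(y)=-\delta$, then \eqref{eq:compare} and $\tau<2H$ give
$K\varepsilon\delta/2\leq C_1+\log2$.

If $y\in\partial\Omega$, then Lemma~\ref{lem:boundary} and
\eqref{eq:positive} give
\[
 0\leq\Phi_\nu=\frac{\tau_\nu}\tau-Ku_\nu+K\varepsilon\leq C-K\varepsilon .
\]

The last two cases are both impossible once $K$ is large. For such a $K$
we conclude that $H(x_0)\leq\max\{3K,H_0\}$.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

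From now on $\partial\Omega\in C^{5,\alpha}$. We use three classical
results.

\begin{enumerate}
\item[(A)] Let $v\in C^4(\overline\Omega)$ solve $F(Dv,D^2v)=0$ in
$\Omega$ and $v_\nu+av=\lambda$ on $\partial\Omega$, with constants
$a\in[0,1]$ and $\lambda$. Suppose that $F$ is smooth, and is elliptic
and concave in the Hessian, on an open set that is convex in the Hessian
variable. Suppose also that $(Dv,D^2v)$ stays in a compact subset
$\mathcal K$ of this set. Then $\|v\|_{C^{2,\beta}(\overline\Omega)}\leq C$,
where $\beta\in(0,1)$ and $C$ depend only on $F$, $\mathcal K$, the $C^4$
geometry of $\Omega$, and bounds for $|v|$ and $|\lambda|$. This is the
usual form of the Lieberman--Trudinger estimate \cite[Theorem~1.1]{LT}.

\item[(B)] Let $L$ be a uniformly elliptic linear operator with
$C^{0,\beta}(\overline\Omega)$ coefficients and no zeroth-order term, and
let $a>0$. Then $w\mapsto(Lw,w_\nu+aw)$ is an isomorphism from
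$C^{2,\beta}(\overline\Omega)$ onto
$C^{0,\beta}(\overline\Omega)\times C^{1,\beta}(\partial\Omega)$
\cite[Theorem~6.31]{GT}.

\item[(C)] By Schauder theory for oblique problems, applied to difference
quotients, every admissible $C^{2,\beta}(\overline\Omega)$ solution of
\eqref{eq:robin} or \eqref{eq:neumann} lies in
$C^{4,\alpha}(\overline\Omega)$; see \cite{ADN} and
\cite[Section~6.7]{GT}.
\end{enumerate}

We apply (A) to $F=\sigma_2^{1/2}(\kappa)-1$ on the admissible set. The
conditions $\sigma_2=1$, $H\geq\sqrt3$, and $|Du|+|D^2u|\leq C$ define a
compact subset of it. The inequality $H\geq\sqrt3$ also shows that $C^2$
limits of admissible solutions are admissible.

\subsection{Uniqueness}

\begin{lemma}\label{lem:comparison}
Let $u,\tilde u\in C^2(\overline\Omega)$ be admissible solutions of
$\sigma_2(\kappa)=1$, and suppose that $w=u-\tilde u$ is not constant.
Then every maximum point of $w$ lies on $\partial\Omega$, and $w_\nu>0$
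there.
\end{lemma}

\begin{proof}
Let $y$ be a maximum point with $Dw(y)=0$. For a fixed gradient, the
admissible Hessians form a convex set. Hence $\tilde u+\theta w$ is
admissible near $y$ for all $\theta\in[0,1]$. Integrating the linearized
operator in $\theta$ shows that, near $y$, $w$ solves a uniformly
elliptic linear equation with bounded coefficients and no zeroth-order
term. By the strong maximum principle, the set of interior maximum points
is open. It is also closed in $\Omega$, so it is empty. At a boundary
maximum, $w_\nu=0$ would imply $Dw=0$ and contradict Hopf's lemma.
\end{proof}

Let $w$ be the difference of two admissible solutions of
\eqref{eq:robin}. If $w$ were nonconstant, the lemma applied to $\pm w$,
together with $w_\nu=-aw$, would give $\max w<0<\min w$. So $w$ is
constant, and the boundary condition forces $w=0$.

For two admissible solutions of \eqref{eq:neumann} with constants
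$\lambda$ and $\tilde\lambda$, a nonconstant difference would give both
$\lambda>\tilde\lambda$ and $\lambda<\tilde\lambda$. So the difference is
constant and $\lambda=\tilde\lambda$. This proves the uniqueness
assertions in Theorems~\ref{thm:robin} and~\ref{thm:neumann}.

\subsection{The continuity argument}

\begin{proof}[Proof of Theorem~\ref{thm:robin}]
Fix $a$. After a translation, $B_r(0)\subset\Omega$ for some
$r\in(0,\sqrt3)$. Let $\gamma$ be the Minkowski gauge of $\Omega$, and put
\[
 \gamma_t=(1-t)\frac{|x|}r+t\gamma,\qquad \Omega_t=\{\gamma_t<1\},
 \qquad 0\leq t\leq1 .
\]
Then $\Omega_0=B_r$, $\Omega_1=\Omega$, and $\Omega_t\subset\Omega$. The
Hessians of $|x|$ and $\gamma$ are nonnegative and degenerate only in the
radial direction, so each $\Omega_t$ is uniformly convex. Its boundary is
the radial graph of $1/\gamma_t$, which depends smoothly on $t$ in
$C^{5,\alpha}(\mathbb S^2)$. Thus our estimates are uniform in $t$, and we
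may identify the domains by $C^{5,\alpha}$ diffeomorphisms depending
smoothly on $t$.

Let $I$ be the set of $t$ for which \eqref{eq:robin} has an admissible
solution in $C^{4,\alpha}(\overline\Omega_t)$. The spherical cap
\[
 u(x)=-\sqrt{3-|x|^2}+\sqrt{3-r^2}-\frac r{a\sqrt{3-r^2}}
\]
shows that $0\in I$. At an admissible solution the linearized problem is
of the form (B), so $I$ is open by the implicit function theorem and (C).
Lemma~\ref{lem:height}, Proposition~\ref{prop:gradient},
Theorem~\ref{thm:C2}, and (A) bound the solutions in $C^{2,\beta}$,
uniformly for $t\in I$. By compactness and (C), $I$ is closed. Hence
$1\in I$.
\end{proof}

\subsection{The Neumann limit}

\begin{proof}[Proof of Theorem~\ref{thm:neumann}]
Let $u_a$ solve \eqref{eq:robin}. Fix $x_*\in\Omega$, and set
$v_a=u_a-u_a(x_*)$ and $\lambda_a=-au_a(x_*)$. Then $v_a$ solves
$\sigma_2(\kappa)=1$, and $(v_a)_\nu+av_a=\lambda_a$ on $\partial\Omega$.
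Lemma~\ref{lem:height} gives $2\varepsilon\leq\lambda_a\leq C$.
Proposition~\ref{prop:gradient}, Theorem~\ref{thm:C2}, and (A) bound $v_a$
in $C^{2,\beta}(\overline\Omega)$ independently of $a$. Along a sequence
$a\to0$, therefore, $\lambda_a\to\lambda\geq2\varepsilon$, and $v_a$
converges in $C^2$ to an admissible $C^{2,\beta}$ solution of
\eqref{eq:neumann}. By (C), this solution belongs to
$C^{4,\alpha}(\overline\Omega)$.
\end{proof}

\end{document}
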